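\documentclass[onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\Unif}{\mathrm{Unif}}

\begin{document}
\title{A Short Proof of the Entropy Bounds for Vector Quantizers with a Prescribed Uniform Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The error of a lattice quantizer is uniform over a set that tiles the space. Ling and Li showed that a lattice-periodic quantizer can have its error uniform over a set that does not tile, such as a ball, and bounded the entropy of this quantizer. In this paper, we give a short, self-contained proof of their theorem. We keep their greedy dissection of the basic cell, and replace its analysis by the observation that the entropy is at most a lower Riemann sum of a logarithm. The proof also reduces the additive constant from $4$ bits to $2\log_2 e<2.89$ bits, and needs no assumption on the boundary of the set.
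\end{abstract}

\section{Introduction}

When the input of a lattice quantizer is uniform over a period of the lattice, or when subtractive dithering is used, the quantization error is uniform over a basic cell~\cite{zamir}. Applications in differential privacy and machine learning call for other error distributions; see~\cite{survey}. For this purpose, Ling and Li~\cite{LL} introduced shift-periodic quantizers, whose cells repeat along a lattice but may have many different shapes. Their main theorem~\cite[Theorem~11]{LL} concerns a bounded set $A$ with a measure-zero boundary, and a basic cell $S$ of the same volume. It gives a shift-periodic quantizer with error uniform over $A$ and normalized entropy at most
\[
\log\frac{\mu(S-A)}{\mu(A)^2}+4\;\text{bits},
\]
as well as a second quantizer whose bound is better when $A$ is close to $S$.

The construction in~\cite{LL} cuts pieces off $S$ one at a time and translates them into $A$, using an averaging argument to find each piece. Most of the work lies in bounding the entropy of this dissection, which takes four steps~\cite[Appendix~F]{LL}. First, a continuity argument and the intermediate value theorem give each piece an exactly prescribed volume. Second, the resulting quadratic recurrence is bounded by an induction with two cases. Third, Schur concavity is used to pass to an explicit infinite distribution. Fourth, the entropy of that distribution is estimated by treating its first terms and its tail separately.

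In this paper, we show that all four steps can be omitted. Let $w=\mu(S-A)$. Averaging shows that when a volume $r_i$ remains, one can cut off a piece of volume $t_i\ge r_i^2/w$. There is no need to find out how $r_i$ depends on $i$, because $t_i=r_i-r_{i+1}$ is also the width of a step in a Riemann sum:
\begin{equation}\label{eq:idea}
\sum_i t_i\log\frac{1}{t_i}\;\le\;\sum_i (r_i-r_{i+1})\log\frac{w}{r_i^2}\;\le\;\int_0^{\mu(A)}\log\frac{w}{r^2}\,\mathrm{d}r .
\end{equation}
This gives both parts of the theorem for every bounded measurable $A$, with $2\log e$ in place of $4$ (Theorem~\ref{thm:main}). The complete proof consists of Proposition~\ref{prop:extend}, Lemma~\ref{lem:dissect} and a substitution. It does not rely on any result of~\cite{LL}.

\subsection*{Other Related Works}

The definitions, the greedy dissection with its averaging identity, and the idea of leaving $S\cap A$ in place are all taken from~\cite{LL}, which contains the only earlier proof of the theorem known to us. Our contribution is the analysis of this dissection by~\eqref{eq:idea}. Estimates of this type are known for discrete greedy algorithms. Cardinal, Fiorini and Joret~\cite{CFJ}, \cite[Section~2]{CFJsurvey} showed that the greedy algorithm for minimum entropy set cover is within $\log e$ bits of the optimum, by comparing the size of each part with a number of uncovered elements and using $m!\ge(m/e)^m$. Inequality~\eqref{eq:idea} can be regarded as a continuous form of their argument. Compton \emph{et al.}~\cite{compton} bounded the entropy of greedy couplings by an integral over the remaining mass.

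Countable dissections between sets of equal measure go back to Banach and Tarski~\cite{BT}. Grabowski, M\'ath\'e and Pikhurko~\cite{GMP} proved that finitely many translated measurable pieces suffice for bounded sets of equal positive measure in $\R^n$ whose boundaries have upper box dimension less than $n$. These results do not bound the entropy in terms of $\mu(S-A)$.

Ling and Li~\cite{RSUQ} later obtained a uniform error over a prescribed set by rejection sampling. That quantizer is randomized, and starts from a basic cell containing the set. It therefore does not give the theorem considered here, where the quantizer is deterministic and the lattice is prescribed, with $\mu(S)=\mu(A)$.

\subsection*{Notations}

We use base $2$ logarithms. Let $\ell(t):=t\log(1/t)$ for $t>0$, $\ell(0):=0$, and $H_b(p):=\ell(p)+\ell(1-p)$. Sets are Lebesgue measurable, and $\mu$ denotes volume. The one possible exception is a Minkowski difference $S-A:=\{\mathbf{s}-\mathbf{a}:\mathbf{s}\in S,\,\mathbf{a}\in A\}$, for which $\mu$ means outer measure. The closed unit ball of $\R^n$ is $B_n$, and $\delta_{\mathrm{TV}}$ is the total variation distance.

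\section{Shift-Periodic Quantizer}

We recall the setting of~\cite{LL}. Fix an invertible $\bG\in\R^{n\times n}$, and let $\Lambda:=\bG\mathbb{Z}^n$. A \emph{basic cell} is a bounded set $S$ whose translates $S+\bl$, $\bl\in\Lambda$, partition $\R^n$. The unique point of $S$ in $\bx+\Lambda$ is denoted by $\bx\bmod S$. If $T$ is another basic cell, then $\bx\mapsto\bx\bmod S$ is a bijection from $T$ to $S$. It preserves volume, since it is a translation on each set $T\cap(S+\bl)$. In particular, all basic cells have volume $V:=|\det\bG|$.

\smallskip
\begin{defn}
A \emph{shift-periodic quantizer} with generator matrix $\bG$ is a measurable map $Q:\R^n\to\R^n$ with countable range, such that $\bx-Q(\bx)$ is bounded, and $Q(\bx+\bl)=Q(\bx)+\bl$ for all $\bx\in\R^n$, $\bl\in\Lambda$.
\end{defn}
\smallskip

These conditions imply that the preimage $Q^{-1}(S)$ of a basic cell $S$ is again a basic cell.

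\smallskip
\begin{defn}
The \emph{error distribution} $\bar f_Q$ of a shift-periodic quantizer $Q$ is the density of $\bu-Q(\bu)$ for $\bu\sim\Unif(S)$. Its \emph{normalized entropy} is
\[
\bar H(Q):=H(Q(\bx))-\log V,\qquad \bx\sim\Unif(Q^{-1}(S)).
\]
\end{defn}
\smallskip

By the bijection above, neither quantity depends on the choice of $S$. The next proposition expresses them for a quantizer obtained by repeating a partition of $S$ along the lattice. Appendix~\ref{app:extend} contains the verification.

\smallskip
\begin{prop}\label{prop:extend}
Let $(T_i)_i$ be a finite or countable partition of a basic cell $S$, and let $(\bz_i)_i$ be a bounded family of vectors. Define $Q(\bx+\bl):=\bz_i+\bl$ for $\bx\in T_i$, $\bl\in\Lambda$. Then $Q$ is a shift-periodic quantizer with generator matrix $\bG$, and
\[
\bar f_Q=\frac1V\sum_i\mathbf{1}_{T_i-\bz_i},\qquad\quad
\bar H(Q)\le\frac1V\sum_i\ell(\mu(T_i)).
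\]
\end{prop}

\section{Main Results}

In view of Proposition~\ref{prop:extend}, we need a partition of $S$ whose pieces can be translated to fill $A$, and for which $\sum_i\ell(\mu(T_i))$ is small. The following lemma supplies it. Its proof is the argument~\eqref{eq:idea}, written out in Appendix~\ref{app:dissect}.

\smallskip
\begin{lem}\label{lem:dissect}
Suppose that $S,A\subseteq\R^n$ are bounded, with $\mu(S)=\mu(A)=v>0$, and let $w:=\mu(S-A)$. There are disjoint sets $T_1,T_2,\ldots\subseteq S$ of total volume $v$, and vectors $\bz_1,\bz_2,\ldots\in S-A$, such that the sets $T_i-\bz_i$ are disjoint subsets of $A$, and
\begin{equation}\label{eq:dissect}
\sum_{i\ge1}\ell(\mu(T_i))\le v\log\frac{e^2w}{v^2}.
\end{equation}
Moreover, for every $m\ge1$,
\begin{equation}\label{eq:tail}
\sum_{i>m}\mu(T_i)\le\frac{vw}{w+mv}.
\end{equation}
\end{lem}
\smallskip

The bound~\eqref{eq:tail} is needed only for Theorem~\ref{thm:finite}. Since $2\log e<4$, the next theorem contains both parts of~\cite[Theorem~11]{LL}.

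\smallskip
\begin{thm}\label{thm:main}
Suppose that $S$ is a basic cell of $\bG\mathbb{Z}^n$, and $A\subseteq\R^n$ is a bounded measurable set with $\mu(A)=\mu(S)$. There exist shift-periodic quantizers $Q_1,Q_2$, each with generator matrix $\bG$ and error distribution $\Unif(A)$, such that
\begin{align}
\bar H(Q_1)&\le\log\frac{\mu(S-A)}{\mu(A)^2}+2\log e,\label{eq:q1}\\
\bar H(Q_2)&\le H_b\left(\frac{\mu(S\setminus A)}{\mu(A)}\right)
+\frac{\mu(S\setminus A)}{\mu(A)}\left(\log\frac{\mu\big((S\setminus A)-(A\setminus S)\big)}{\mu(S\setminus A)}+2\log e\right)-\log\mu(A).\label{eq:q2}
\end{align}
The middle term of~\eqref{eq:q2} is read as $0$ when $\mu(S\setminus A)=0$.
\end{thm}
\smallskip
\begin{IEEEproof}
Let $C:=\emptyset$ for $Q_1$, and $C:=S\cap A$ for $Q_2$. This is the part of $S$ that will not be moved. Write
\[
v:=\mu(S\setminus C)=\mu(A\setminus C),\qquad w:=\mu\big((S\setminus C)-(A\setminus C)\big).
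\]
If $v=0$, then we are in the second case and $A=S$ up to a null set, so Proposition~\ref{prop:extend} with the single piece $S$ and the vector $\mathbf{0}$ gives the claim.

If $v>0$, apply Lemma~\ref{lem:dissect} to $S\setminus C$ and $A\setminus C$. Add to $T_1$ the null subset of $S\setminus C$ that is left uncovered, and put $T_0:=C$, $\bz_0:=\mathbf{0}$. Then $(T_i)_{i\ge0}$ partitions $S$, the vectors $\bz_i$ are bounded, and $(T_i-\bz_i)_{i\ge0}$ partitions $A$ up to null sets. Hence the quantizer $Q$ of Proposition~\ref{prop:extend} has error distribution $\Unif(A)$, and by~\eqref{eq:dissect},
\begin{align*}
\bar H(Q)&\le\frac1V\left(\ell(V-v)+\ell(v)+v\log\frac{e^2w}{v}\right)\\
&=H_b\left(\frac vV\right)+\frac vV\left(\log\frac wv+2\log e\right)-\log V.
\end{align*}
Since $V=\mu(A)$, this is~\eqref{eq:q1} when $C=\emptyset$ (so that $v=V$), and~\eqref{eq:q2} when $C=S\cap A$.
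\end{IEEEproof}
\medskip

Stopping the dissection early, as in~\cite{LL}, recovers the version with finitely many cells per period~\cite[Theorem~12]{LL}.

\smallskip
\begin{thm}\label{thm:finite}
In the setting of Theorem~\ref{thm:main}, let $j\in\{1,2\}$, and let $v,w$ be the quantities used for $Q_j$ in its proof. For every integer $k\ge j$, there is a shift-periodic quantizer $\tilde Q_j$ with generator matrix $\bG$ that obeys the entropy bound stated for $Q_j$, has at most $k$ reconstruction points in every basic cell, and satisfies
\[
\delta_{\mathrm{TV}}\big(\bar f_{\tilde Q_j},\Unif(A)\big)\le\frac vV\cdot\frac{w}{w+(k-j+1)v},
\]
where the right-hand side is read as $0$ when $v=0$.
\end{thm}
\smallskip
\begin{IEEEproof}
If $v=0$, take $\tilde Q_j=Q_j$. Otherwise, let $m:=k-j+1$, merge $T_m,T_{m+1},\ldots$ into one piece with vector $\bz_m$, and apply Proposition~\ref{prop:extend}. The entropy bound is kept, because $\ell(\sum_i t_i)\le\sum_i\ell(t_i)$ for summable $t_i\ge0$. At most $k$ pieces are nonempty. Each contributes one coset of $\Lambda$ to the range, and hence one point in every basic cell. On $S$, the quantizers $\tilde Q_j$ and $Q_j$ agree outside $\bigcup_{i>m}T_i$, so~\eqref{eq:tail} gives the bound on the total variation distance.
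\end{IEEEproof}

\section{Quantizers with Error Uniform over $n$-Balls}

The smaller constant carries over to the bounds for balls in~\cite[Section~IV]{LL}, with the same choices of lattices.

\smallskip
\begin{cor}
For every $n\ge1$, some shift-periodic quantizer $Q$ with error distribution $\Unif(B_n)$ satisfies
\[
\bar H(Q)\le n\log\left(1+\sqrt{\pi e/2}\right)-\log\mu(B_n)+2\log e.
\]
\end{cor}
\smallskip
\begin{IEEEproof}
Let $S$ be a half-open cube of volume $\mu(B_n)$ centered at the origin. We have $e^{-n/2}\mu(B_n)\le\int e^{-n\Vert\bx\Vert^2/2}\,\mathrm{d}\bx=(2\pi/n)^{n/2}$, so the circumradius of $S$ is $\frac{\sqrt n}{2}\mu(B_n)^{1/n}\le\sqrt{\pi e/2}$. Thus $S-B_n\subseteq(1+\sqrt{\pi e/2})B_n$, and~\eqref{eq:q1} gives the claim.
\end{IEEEproof}

\smallskip
\begin{example}
Let $A=B_2$, and let $S$ be a regular hexagonal basic cell of area $\pi$ centered at the origin. Its inradius is $a=(\pi/(2\sqrt3))^{1/2}$. The set $A\setminus S$ consists of six circular segments of angle $\theta=2\arccos a$, so $\mu(S\setminus A)=3(\theta-\sin\theta)\approx0.11697$. Also, $(S\setminus A)-(A\setminus S)\subseteq(1+2a/\sqrt3)B_2$. Substituting into~\eqref{eq:q2} gives $\bar H(Q_2)\le-1.058$ bits, compared with $-1.01666$ bits in~\cite{LL}.
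\end{example}

\section{Conclusion and Discussions}

We have proved the theorem of Ling and Li from the single inequality $t_i\ge r_i^2/w$, which shows both that the dissection exhausts the two sets and that its entropy is small. Since equality is never required, the bounds hold for any rule that selects a piece of at least this volume. This includes selecting the largest overlap at each step, which is the rule recommended for practical use in~\cite[Appendix~F]{LL}. We do not know whether $2\log e$ is the smallest constant for which Theorem~\ref{thm:main} holds.

\appendices

\section{Proof of Proposition~\ref{prop:extend}}\label{app:extend}

By construction, $Q$ is measurable, has countable range, and commutes with shifts by $\Lambda$. Its error is bounded because $S$ and $(\bz_i)_i$ are bounded. For $\bu\sim\Unif(S)$ and $E\subseteq\R^n$, we have $\mathbb{P}(\bu-Q(\bu)\in E)=V^{-1}\sum_i\mu((T_i-\bz_i)\cap E)$, which is the formula for $\bar f_Q$.

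Now let $\bx\sim\Unif(Q^{-1}(S))$, and let $K$ be the index with $\bx\bmod S\in T_K$. Since $\bx\bmod S$ is uniform over $S$, we have $\mathbb{P}(K=i)=\mu(T_i)/V$. The point $Q(\bx)$ lies in both $S$ and $\bz_K+\Lambda$, so $Q(\bx)=\bz_K\bmod S$ is a function of $K$. Therefore
\[
H(Q(\bx))\le H(K)=\log V+\frac1V\sum_i\ell(\mu(T_i)).
\]

\section{Proof of Lemma~\ref{lem:dissect}}\label{app:dissect}

The set $S-A$ is bounded and contains a translate of $S$, so $0<w<\infty$. We choose the pieces in order, writing $t_i:=\mu(T_i)$. Before step $i$, the unused parts
\[
S_i:=S\setminus\bigcup_{j<i}T_j,\qquad A_i:=A\setminus\bigcup_{j<i}(T_j-\bz_j)
\]
have the same volume $r_i:=v-\sum_{j<i}t_j$. By Tonelli's theorem,
\[
\int_{\R^n}\mu\big(S_i\cap(A_i+\bz)\big)\,\mathrm{d}\bz=\int_{S_i}\mu(\bx-A_i)\,\mathrm{d}\bx=r_i^2 .
\]
The integrand on the left vanishes outside $S-A$, a set of volume $w$. Hence there is $\bz_i\in S-A$ for which $T_i:=S_i\cap(A_i+\bz_i)$ has volume
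\begin{equation}\label{eq:key}
t_i\ge r_i^2/w.
\end{equation}
The inclusions $T_i\subseteq S_i$ and $T_i-\bz_i\subseteq A_i$ give the required disjointness.

Since $\sum_i t_i\le v$, we have $t_i\to0$, and so $r_i\to0$ by~\eqref{eq:key}. Thus the pieces have total volume $v$, and the intervals $(r_{i+1},r_i]$, of lengths $t_i$, partition $(0,v]$. Every $r$ in the $i$-th interval satisfies $1/t_i\le w/r^2$ by~\eqref{eq:key}. It follows that
\[
\sum_{i\ge1}\ell(t_i)\le\sum_{i\ge1}\int_{r_{i+1}}^{r_i}\log\frac{w}{r^2}\,\mathrm{d}r=\int_0^v\log\frac{w}{r^2}\,\mathrm{d}r=v\log\frac{e^2w}{v^2},
\]
which is~\eqref{eq:dissect}.

Finally, the left-hand side of~\eqref{eq:tail} is $r_{m+1}$, which we may assume to be positive. For $i\le m$, \eqref{eq:key} gives $1/r_{i+1}-1/r_i=t_i/(r_ir_{i+1})\ge1/w$. Summing over $i$ yields $1/r_{m+1}\ge1/v+m/w$, which is~\eqref{eq:tail}.

\end{document}
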